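\documentclass{amsart}

\usepackage{palatino}
\usepackage{parskip}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{F}}
\newcommand{\OP}{\operatorname}
\newcommand{\cp}[1]{\CC\PP^{#1}}
\newcommand{\mo}{\mathfrak{m}_0}

\title[The Chiang Lagrangian and its Maslov 2 discs]{Floer cohomology of the Chiang Lagrangian\\ from its Maslov 2 discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

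\begin{abstract}
Evans and Lekili showed that the Floer cohomology of the Chiang Lagrangian in $\cp{3}$ is nonzero in characteristic 5 and in no other, determined its Floer algebra, and proved that it generates the Fukaya category. We give a short proof which uses no explicit Morse function and enumerates no discs of Maslov index greater than 2. A relation in relative cohomology shows that the order of the integral Floer cohomology is $\pm 5$ modulo $16$, and quantum cohomology shows that this order divides $175$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Chiang Lagrangian}

Quantum cohomology acts on the Floer cohomology of a monotone Lagrangian, and this often gives a quick proof that the latter vanishes. Non-vanishing usually takes more work. In the following example the same action, used at the level of cochains, settles both questions.

\begin{dfn}
View $X=\cp{3}$ as the space of binary cubics up to scale, or equivalently of unordered triples of points on $\cp{1}=S^2$. The {\em Chiang Lagrangian} $L_\Delta\subset X$ \cite{Chiang} is the $SU(2)$-orbit formed by the equilateral triangles inscribed in great circles.
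\end{dfn}

Write $\mo(L_\Delta)$ for the signed number of Maslov 2 discs through a point of $L_\Delta$. The boundaries of these discs all represent the same generator of $H_1(L_\Delta;\ZZ)=\ZZ/4$. For $\zeta\in(\ZZ/5)^\times$, let $(L_\Delta,\zeta)$ be the brane whose local system has holonomy $\zeta$ around this generator. We reprove the main theorem of \cite{EL}.

\begin{mainthm}[Evans--Lekili]\label{thm:main}
Fix any orientation and spin structure on $L_\Delta$, a field $\kk$ of characteristic 5, and $\zeta\in(\ZZ/5)^\times$.
\begin{enumerate}
\item[(a)] (Corollary \ref{cor:m0}) $\mo(L_\Delta)=\pm3$.
\item[(b)] (Corollary \ref{cor:fields}) The group $HF^*((L_\Delta,\zeta),(L_\Delta,\zeta);\kk)$ is defined, and its even and odd parts are both one-dimensional.
\item[(c)] (Theorem \ref{thm:generate}) As a ring it is $\kk[x]/(x^2-\zeta^3)$, with $x$ odd.
\item[(d)] (Corollary \ref{cor:formal}) Its $A_\infty$-structure is formal.
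\item[(e)] (Theorem \ref{thm:generate}) The four branes $(L_\Delta,\zeta)$ generate the split-closed derived Fukaya category of $\cp{3}$ over $\kk$ as a triangulated category.
\item[(f)] (Corollary \ref{cor:fields}) $HF^*(L_\Delta,L_\Delta;\mathbf{K})=0$ for every field $\mathbf{K}$ of characteristic other than 5.
\end{enumerate}
\end{mainthm}

The main step is to show that the integral Floer cohomology is $\ZZ/5$. The discriminant surface $Y$ and the twisted cubic $N$ are disjoint from $L_\Delta$, so they define classes $\hat Y,\hat N\in H^*(X,L_\Delta)$. These satisfy
\[16\hat N-3\hat Y^2=\pm4\,\delta[v],\]
where $[v]$ generates $H^3(L_\Delta)$ and $\delta$ is the connecting map. The quantum action turns $\hat Y$ into $\pm3$, turns $\hat N$ into an integer which we do not need to compute, and turns $\delta[v]$ into the Floer differential of $v$. It follows that the Floer cohomology is cyclic of order $|16n-27|$ for some integer $n$. This order also divides $4^4-3^4=175$, and the only possibility is $5$.

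\subsection{Earlier work}

The proof in \cite{EL} constructs a genus 3 Heegaard splitting and finds each entry of the pearl differential. Its longest step classifies the Maslov 4 discs through two points, using a blow-up of $\cp{3}$ and ruled surfaces inside it. These steps are replaced here by Lemmas \ref{lma:relative} and \ref{lma:relation} and Proposition \ref{prp:congruence}. We keep three ideas from \cite{EL}: homogeneity makes discs regular, the number $175$ constrains the differential, and the Clifford torus determines the ring structure. No result of \cite{EL} is assumed.

\begin{rmk}
Smith \cite{Smith} applied the closed--open map to the twisted cubic in order to exclude characteristics other than 5. His calculation of the Floer groups of the Platonic Lagrangians combines such constraints with Heegaard splittings and counts of Maslov 4 discs. We take the use of $N$ from his paper. What we add is that, at cochain level, it also proves non-vanishing. Our treatment of Maslov 2 discs follows his analysis of their poles, and uses a logarithmic form which appears in Hitchin's paper \cite{Hitchin}.
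\end{rmk}

\begin{rmk}
Hollands, Kosloff, Sela, Shu and Solomon \cite{HKSSS} compute the open Gromov--Witten invariants of $L_\Delta$ over $\RR$, including a two-point invariant $-5/4$. They start from three signed disc counts and apply the open WDVV equations and wall-crossing formula of \cite{ST}. Equation \eqref{eq:key} below is an integral, low-degree counterpart of those relations. They also suggest that arithmetic constraints should make one of their three counts unnecessary. In our argument arithmetic leaves a single count, whose sign does not matter.
\end{rmk}

\begin{rmk}
We quote three results from Floer theory: the construction of the pearl complex and its module structure (Theorem \ref{thm:BC}), the split-generation criterion (Theorem \ref{thm:criterion}) and Cho's calculation for the Clifford torus (Theorem \ref{thm:cho}). The original proof rests on the same foundations, although it needs the module structure only on cohomology.
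\end{rmk}

\part{The quantum action of relative classes}

\section{The pearl complex}\label{sct:pearl}

In this section $L\subset X=\cp{3}$ is any closed, connected, oriented, spin, monotone Lagrangian with minimal Maslov number 2. Coefficients are integers unless stated otherwise, and $H$ is the hyperplane class.

\subsection{The module structure}

Take a Morse function on $L$ with a single local minimum and a single local maximum $v$. Let $(C^*,d_0)$ be its Morse cochain complex, and write $1\in C^0$ for the minimum. The pearl complex is
\[P=C^*\otimes\ZZ[t],\qquad \deg t=2,\qquad d=d_0+td_1+t^2d_2.\]
Its differential counts pearly trajectories, which are upward flow lines interrupted by $J$-holomorphic discs. In this and all later counts, a configuration of total Maslov index $2k$ has weight $t^k$. We have $d1=0$, and setting $t=1$ gives a $\ZZ/2$-graded complex computing $HF^*(L,L;\ZZ)$. A rank one local system further weights each trajectory by its holonomy around the boundaries of the discs.

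Let $(C^*(X),\partial)$ be the Morse cochain complex of a function $g$ on $X$. For critical points $a$ on $X$ and $x$ on $L$, the element $a\circledast x\in P$ counts pearly trajectories starting at $x$ with one distinguished disc $u$, which may be constant. The trajectory enters this disc at $u(-1)$ and leaves at $u(1)$, and the marked point $u(0)$ lies on the ascending manifold of $a$. Put
\[\Phi(a)=a\circledast1.\]

\begin{thm}[Biran--Cornea {\cite[Section 3]{BC1}, \cite[Section 5.3]{BC0}}]\label{thm:BC}
For generic Morse data and generic compatible $J$, the following hold.
\begin{enumerate}
\item[(i)] The operation $\circledast$ is a $\ZZ[t]$-linear chain map of degree zero. It makes $HF^*(L,L;\ZZ)$ a unital module over $QH^*(X)=\ZZ[H]/(H^4-1)$.
\item[(ii)] Modulo $t$, the chain map $\Phi$ is the Morse-theoretic restriction to $L$.
\item[(iii)] For cocycles $a,b\in C^2(X)$,
\[\Phi(a\cup b)=\pm\, a\circledast\Phi(b)+dh(a,b).\]
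Here $h(a,b)\in P^3$ counts rigid pearly trajectories from $1$ of two kinds, in which discs carrying a marked point may be constant. The first kind has two interior marked points, on the ascending manifolds of $a$ and $b$. The second has one, on an upward flow line issuing from the intersection of these ascending manifolds.
\end{enumerate}
\end{thm}

The orientations needed to work over $\ZZ[t]$ are in \cite[Section 2.2 and Appendix A]{BC2}. The map $h$ is the usual homotopy which proves associativity in (i): the two marked points approach one another, collide, and then move off along a flow line. The quantum product $a\star b$ equals $a\cup b$ in this degree, since a nonconstant sphere has Maslov index at least 8.

\subsection{Cochains supported away from the Lagrangian}

Suppose that a closed tubular neighbourhood $U$ of $L$ is a regular sublevel set of $g$. The critical points outside $U$ span a subcomplex $C^*(X,U)$, which computes $H^*(X,L)$ with its cup product. The quotient complex computes $H^*(U)=H^*(L)$.

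As usual, different inputs use different generic perturbations of $g$. We take them so small that their Morse complexes are identified and their gradients still point out of $U$. If Hamiltonian perturbations are used to achieve transversality for $h$, we take them so small that discs of Maslov index zero stay in $U$.

\begin{lma}\label{lma:relative}
Let $y\in C^2(X,U)$ be a cocycle whose class takes the value $1$ on every Maslov 2 disc. Then
\[\Phi(y)=\pm\mo(L)\,t,\qquad \Phi(y\cup y)\equiv\pm\mo(L)^2\,t^2\mod d(tC^1).\]
\end{lma}
\begin{proof}
An upward flow line which starts outside $U$ never enters $U$. Hence no configuration of Maslov index zero contributes to $\Phi(y)$ or to $h(y,y)$. By degree,
\[\Phi(y)\in tC^0=\ZZ t,\qquad h(y,y)\in tC^1.\]
A trajectory contributing to $\Phi(y)$ has a single nonconstant disc $u$, of Maslov index 2, and this must be the distinguished disc. The trajectory ends at the minimum, so $u(1)$ is the minimum. The condition on $u(-1)$ is open and dense, and holds generically. We are therefore counting Maslov 2 discs through a point, each weighted by its intersection number with $y$, and the total is $\pm\mo(L)$. (This is the calculation of Auroux, Kontsevich and Seidel \cite{Aur}.)

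By $\ZZ[t]$-linearity, $y\circledast\Phi(y)=\pm\mo(L)^2t^2$. Now apply Theorem \ref{thm:BC}(iii).
\end{proof}

The point of the second formula is that $dv$ does not occur in its error term. This will allow us to solve for $dv$.

\part{Application to the Chiang Lagrangian}

From now on $L=L_\Delta$.

\section{The topology of the pair $(\cp{3},L_\Delta)$}

\subsection{The discriminant}

Let $Y\subset X$ be the set of triples with a repeated point, and $N\subset Y$ the set of triple points. The surface $Y$ is the irreducible quartic cut out by the discriminant. The formula $-4a^3-27b^2$ for the discriminant of $s^3+as+b$ shows that $Y$ is singular along $N$. The map
\[\cp{1}\times\cp{1}\to Y,\qquad (p,q)\mapsto\{p,p,q\}\]
is a continuous bijection, and so a homeomorphism. It takes the diagonal to $N$.

The group $SL(2,\CC)$ acts transitively on $X\setminus Y$. The stabiliser $\Gamma$ of a point of $L$ is finite, and lies in $SU(2)$ because every permutation of the three vertices is realised by a rotation. Polar decomposition gives $X\setminus Y\cong\RR^3\times SU(2)/\Gamma$, which deformation retracts onto $L$. Alexander--Lefschetz duality now gives an isomorphism of $H^*(X)$-modules
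\begin{equation}\label{eq:duality}
H^*(X,L)\cong H^*(X,X\setminus Y)\cong H_{6-*}(Y).
\end{equation}
Let $\hat Y\in H^2(X,L)$ and $\hat N\in H^4(X,L)$ correspond to $[Y]$ and $[N]$.

\begin{lma}\label{lma:topology}
We have $H^1(L)=0$ and $H^2(L)\cong H_1(L)\cong\ZZ/4$. The group $H_2(X,L)$ is freely generated by a class $\beta$ with $\beta\cdot Y=1$ and Maslov index 2, whose boundary generates $H_1(L)$. The Lagrangian $L$ is monotone.
\end{lma}
\begin{proof}
By \eqref{eq:duality}, $H^2(X,L)=\ZZ\hat Y$ and $H^3(X,L)=0$. Since $\hat Y$ maps to $4H$, the exact sequence of the pair and Poincar\'e duality give the groups of $L$. By universal coefficients, $\hat Y\colon H_2(X,L)\to\ZZ$ is an isomorphism. The boundary map to $H_1(L)$ is onto because $H_1(X)=0$. Finally, a line represents $4\beta$, and has positive area and Maslov index 8.
\end{proof}

\subsection{A relation in degree four}

\begin{lma}\label{lma:relation}
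In $H^4(X,L)$ we have $16\hat N-3\hat Y^2=\pm4\,\delta[v]$.
\end{lma}
\begin{proof}
We calculate in $H_2(Y)$, with basis $A=[\cp{1}\times\mathrm{pt}]$ and $B=[\mathrm{pt}\times\cp{1}]$. In $X$ these curves are a conic and a line. Thus $H\cap[Y]=A+2B$, and $A-2B$ generates the kernel of $H_2(Y)\to H_2(X)$. By exactness this kernel is also generated by $\delta[v]$. Under \eqref{eq:duality} we therefore have
\[\hat N=A+B,\qquad \hat Y^2=4H\cup\hat Y=4A+8B,\qquad \delta[v]=\pm(A-2B),\]
and the relation follows.
\end{proof}

\section{Holomorphic discs on $L_\Delta$}

We begin with the standard complex structure. Let $D\subset\CC$ be the closed unit disc, and let
\[\alpha\colon X\times\mathfrak{sl}(2,\CC)\to TX\]
be the infinitesimal action. Its determinant is a section of $\Lambda^3TX=\mathcal{O}(4)$ with zero set $Y$, so it is a nonzero multiple of the discriminant. Along $L$, the map $\alpha$ identifies $\mathfrak{su}(2)$ with $TL$.

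\subsection{Maslov 2 discs}

\begin{lma}\label{lma:discs}
Identify $\cp{1}$ with $\CC\cup\{\infty\}$. Up to reparametrisation, the Maslov 2 holomorphic discs on $L$ are exactly the $SU(2)$-translates of
\[u_0(z)=\left\{\infty,\ \sqrt{z/3},\ -\sqrt{z/3}\right\}.\]
They are all regular.
\end{lma}
\begin{proof}
By Lemma \ref{lma:topology}, a holomorphic disc $u$ has Maslov index 2 if and only if the discriminant has a single zero along $u$ and this zero is simple. That is true of $u_0$. For any such $u$, reparametrise so that the zero is at the origin. Then $u(0)$ is a smooth point of $Y$, so $u(0)\notin N$.

By Cramer's rule $\alpha_{u(z)}^{-1}$ has at most a simple pole at $0$, so
\[\xi(z)=\alpha_{u(z)}^{-1}\bigl(zu'(z)\bigr)\in\mathfrak{sl}(2,\CC)\]
is holomorphic on $D$. On $\partial D$ the vector $izu'(z)$ is tangent to $L$, so $\xi(z)\in i\,\mathfrak{su}(2)$ there. A holomorphic function with real boundary values is constant. Hence $\xi$ is a constant nonzero Hermitian matrix, and $u(z)=\exp(\xi\log z)u(1)$.

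Diagonalising $\xi$ by an element of $SU(2)$, we may assume that $u(z)$ is obtained by multiplying the three points of $u(1)$ by $z^r$, for some $r>0$. As $z\to0$, every point other than $\infty$ tends to $0$. Since $u(0)\notin N$, one vertex of $u(1)$ is $\infty$. After a further rotation the other two are $\pm1/\sqrt3$. The discriminant of $u(z)=\{\infty,\pm z^r/\sqrt3\}$ vanishes to order $2r$, so $r=1/2$ and $u=u_0$.

The cokernel of the linearised operator at $u$ is dual to the space of holomorphic 1-forms $\theta$ on $D$ with values in $u^*T^*X$ which are real on $T\partial D\otimes TL$. For $\sigma\in\mathfrak{su}(2)$, the scalar form $\langle\theta,\alpha(\sigma)\rangle$ is holomorphic and is real along $\partial D$. It extends by reflection to a holomorphic 1-form on the sphere, so it vanishes. As $\alpha_{u(z)}$ is invertible for $z\neq0$, we get $\theta=0$.
\end{proof}

\subsection{Consequences}

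\begin{cor}\label{cor:m0}
For any orientation and spin structure, $\mo(L)=\pm3$.
\end{cor}
\begin{proof}
A Maslov 2 disc with a boundary marked point has a unique parametrisation which puts the marked point at $1$ and the intersection with $Y$ at $0$. By Lemma \ref{lma:discs}, these discs correspond to triangles in $L$ with a chosen vertex. Their moduli space is a single $SU(2)$-orbit, hence connected, and evaluation makes it a threefold cover of $L$. Its degree is therefore $\pm3$.
\end{proof}

\begin{cor}\label{cor:avoid}
There is a closed tubular neighbourhood $V\subset X\setminus L$ of $N$ such that, for all $J$ close enough to the standard complex structure, no $J$-holomorphic Maslov 2 disc meets $V$.
\end{cor}
\begin{proof}
The union of the discs in Lemma \ref{lma:discs} is compact, contains $L$ and misses $N$. Choose $V$ disjoint from it. The class $\beta$ has minimal positive area, so discs in this class cannot bubble, and the claim follows from Gromov compactness.
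\end{proof}

\section{Floer cohomology}

\subsection{A congruence modulo 16}

Choose $U$ disjoint from $V$, and choose $g$ so that $U$ is a regular sublevel set and $V$ is a regular superlevel set. Take generic data, with $J$ as in Corollary \ref{cor:avoid}. Setting $t=1$ identifies the odd and even Floer cochains with
\[P^3=\ZZ v\oplus tC^1,\qquad P^4=tC^2\oplus\ZZ t^2,\]
and the two Floer differentials with $P^3\to P^4$ and $P^4\to P^5=tP^3$.

\begin{prp}\label{prp:congruence}
The map $d\colon P^3\to P^4$ is injective. Its cokernel is generated by $t^2$ and has order $|16n-27|$ for some integer $n$. The map $d\colon P^4\to P^5$ is zero.
\end{prp}
\begin{proof}
The Morse differential vanishes on $C^0$ and $C^2$, since $C^0$ and $C^3$ have rank one. By Lemma \ref{lma:topology}, $d_0\colon C^1\to C^2$ is injective with cokernel $\ZZ/4$. For $c\in C^1$ we have $d(tc)=td_0c+t^2d_1c$. Hence in
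\[Q=P^4/d(tC^1)\]
the element $t^2$ generates an infinite cyclic subgroup of index 4. We will calculate $4\,dv$ in $Q$.

Represent $\hat Y$ by a cocycle $y\in C^2(X,U)$. Lemma \ref{lma:relative} and Corollary \ref{cor:m0} give
\[\Phi(y\cup y)=\pm9t^2\quad\text{in }Q.\]
The class $\hat N$ comes from the Thom class in $H^4(V,\partial V)$, so it is represented by a cocycle $\nu$ made of critical points in $V$. Their ascending manifolds stay in $V$. By Corollary \ref{cor:avoid}, the distinguished disc in any trajectory contributing to $\Phi(\nu)$ has Maslov index at least 4, so
\[\Phi(\nu)\in\ZZ t^2.\]
By Lemma \ref{lma:relation} and the definition of $\delta$, there is a cochain $b\in C^3(X)$ with
\[\partial b=16\nu-3\,y\cup y\]
whose restriction to $U$ represents $\pm4[v]$. Theorem \ref{thm:BC}(ii) gives $\Phi(b)\in\pm4v+tC^1$. Since $\Phi$ is a chain map, we conclude that for some integer $n$
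\begin{equation}\label{eq:key}
4\,dv=\pm(16n-27)\,t^2\quad\text{in }Q.
\end{equation}

Put $M=|16n-27|$, an odd number. By \eqref{eq:key}, $4\,dv$ generates an infinite cyclic subgroup of index $4M$ in $Q$. Therefore $dv$ has infinite order and generates a subgroup of index $M$. This says that $d\colon P^3\to P^4$ is injective with cokernel of order $M$. The subgroup of the cokernel generated by $t^2$ has index dividing both $4$ and $M$, so it is the whole cokernel. Finally, $d\colon P^4\to P^5$ kills the finite index subgroup $dP^3$, and so vanishes because $P^5$ is torsion-free.
\end{proof}

\subsection{The first Chern class}

\begin{thm}\label{thm:integral}
We have $HF^0(L,L;\ZZ)\cong\ZZ/5$ and $HF^1(L,L;\ZZ)=0$.
\end{thm}
\begin{proof}
By Proposition \ref{prp:congruence}, the odd group vanishes and the even group is generated by $[1]$ and has order $M=|16n-27|\equiv\pm5\pmod{16}$. The cocycle $y$ represents $c_1(X)=4H$ in $H^2(X)$, so $4H$ acts on $[1]$ as $\pm3$ by Lemma \ref{lma:relative}. Since $H^4=1$, it follows that $M$ divides $4^4-3^4=175$. The positive divisors of $175$ and their residues are
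\[\begin{array}{c|cccccc}
\text{divisor}&1&5&7&25&35&175\\ \hline
\text{modulo }16&1&5&7&-7&3&-1
\end{array}\]
so $M=5$.
\end{proof}

\begin{cor}\label{cor:fields}
Parts (b) and (f) of Theorem \ref{thm:main} hold.
\end{cor}
\begin{proof}
Floer cohomology is defined because $L$ is spin and monotone with minimal Maslov number 2. A trajectory of Maslov index $2k$ has class $k\beta$, so the local system $\zeta$ weights it by $\zeta^k$. Thus the twisted complex is obtained by setting $t=\zeta$. Over any field, and for any nonzero value of $t$, the odd and even cochains are identified with $P^3$ and $P^4$ tensored with that field. One differential is zero. By Theorem \ref{thm:integral}, the other is the reduction of a square integer matrix with Smith normal form $\OP{diag}(1,\ldots,1,5)$. Its kernel and cokernel are one-dimensional in characteristic 5, and zero otherwise.
\end{proof}

\section{Generating the Fukaya category}

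Let $\kk$ have characteristic 5. For $w\in\kk$, let $\mathcal{F}_w$ be the $\ZZ/2$-graded Fukaya category of monotone branes in $X$ with $\mo=w$, and let $D^\pi\mathcal{F}_w$ be its split-closed derived category. The Fukaya category of $X$ is the orthogonal sum of the $\mathcal{F}_w$.

\subsection{The Clifford torus}

We use the following standard case of Abouzaid's criterion \cite{Abouzaid}, due in the monotone setting to Ritter--Smith \cite{RS} and Sheridan \cite{Sheridan}. See \cite[Section 1.2]{Tonkonog} for coefficients of positive characteristic.

\begin{thm}\label{thm:criterion}
If $w$ is not an eigenvalue of $c_1\star$ on $QH^*(X;\kk)$, then every object of $\mathcal{F}_w$ is zero. If the generalised $w$-eigenspace is one-dimensional, then any object with nonzero Floer cohomology split-generates $\mathcal{F}_w$.
\end{thm}

The eigenvalues of $4H$ on $\kk[H]/(H^4-1)$ are the four elements of $(\ZZ/5)^\times$, and each is simple. They are precisely the four numbers $\mo(L,\zeta)=\mo(L)\zeta$.

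\begin{thm}[Cho {\cite[Theorem 5.6]{Cho}}]\label{thm:cho}
Let $\eta^4=1$. Give the Clifford torus $T_{Cl}\subset X$ its standard spin structure and the local system with holonomy $\eta$ around the boundary of each Maslov 2 holomorphic disc. This brane has $\mo=4\eta$, and its Floer cohomology is the Clifford algebra on odd generators $e_1,e_2,e_3$ with relations
\[e_ie_j+e_je_i=\epsilon\,\eta\,(1+\delta_{ij}).\]
The overall sign $\epsilon=\pm1$ depends on conventions.
\end{thm}

The matrix $\eta(1+\delta_{ij})$ is the logarithmic Hessian of the potential $z_1+z_2+z_3+(z_1z_2z_3)^{-1}$ at $(\eta,\eta,\eta)$. See also \cite[Section 3.3]{BC2}, and \cite{Smith2} for arbitrary characteristic.

Fix $\zeta$, put $w=\mo(L,\zeta)=\pm3\zeta$, and define $\eta$ by $4\eta=w$, so that $\eta=\pm2\zeta$. Write $E=(T_{Cl},\eta)$ and $R=\kk[x]/(x^2-\zeta^3)$, with $x$ odd.

\begin{lma}\label{lma:summand}
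In $D^\pi\mathcal{F}_w$ we have $E\cong S\oplus S[1]$ for an object $S$ with $\OP{End}^*(S)\cong R$.
\end{lma}
\begin{proof}
The square of $a_1e_1+a_2e_2+a_3e_3$ is a quadratic form defined over $\ZZ/5$, with Gram determinant $4(\epsilon\eta/2)^3=\pm4\zeta^3$. The form $a_1a_2+\zeta^3a_3^2$ has Gram determinant $-\zeta^3/4$. Nondegenerate forms over $\ZZ/5$ are classified by their rank and their determinant modulo squares, and $-1$ is a square, so these two forms are equivalent. Hence $\OP{End}^*(E)$ has odd generators $f,f',x$ with relations
\[f^2=f'^2=0,\quad ff'+f'f=1,\quad xf=-fx,\quad xf'=-f'x,\quad x^2=\zeta^3.\]
The complementary idempotents $\pi=ff'$ and $1-\pi=f'f$ split $E$ as $S\oplus S'$. The elements $f$ and $f'$ give mutually inverse odd morphisms between the summands, so $S'\cong S[1]$. Since $\pi f\pi=\pi f'\pi=0$ and $x$ commutes with $\pi$, we have
\[\OP{End}^*(S)=\pi\OP{End}^*(E)\pi=\kk\pi\oplus\kk\pi x\cong R.\qedhere\]
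\end{proof}

\subsection{The Chiang Lagrangian}

The object $S$ corresponds to the spin module of \cite{EL}, where it is identified with $(L,\zeta)$ by intersecting $L$ with $T_{Cl}$. A dimension count is enough.

\begin{thm}\label{thm:generate}
Every object of $D^\pi\mathcal{F}_w$ is a finite direct sum of copies of $S$, and $(L,\zeta)\cong S$. In particular, parts (c) and (e) of Theorem \ref{thm:main} hold.
\end{thm}
\begin{proof}
By Theorem \ref{thm:criterion}, $E$ split-generates, and therefore so does $S$. The odd element $x$ is invertible, so $S[1]\cong S$. An even morphism $S^{\oplus a}\to S^{\oplus b}$ is a matrix over $\kk$. After changes of basis it is a direct sum of identity maps and zero maps, so its cone is again a sum of copies of $S$. Likewise an idempotent matrix is diagonalisable, so a summand of $S^{\oplus a}$ is a sum of copies of $S$. These sums thus form a split-closed triangulated subcategory, which must be all of $D^\pi\mathcal{F}_w$.

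In particular $(L,\zeta)\cong S^{\oplus m}$ for some $m$, and its Floer cohomology has dimension $2m^2$. Corollary \ref{cor:fields} forces $m=1$, which proves (c). As $\zeta$ varies, $w$ runs through all the eigenvalues of $c_1\star$, which proves (e).
\end{proof}

\begin{cor}\label{cor:formal}
The $A_\infty$-algebra $CF^*((L,\zeta),(L,\zeta);\kk)$ is formal.
\end{cor}
\begin{proof}
We use Kadeishvili's obstruction argument \cite{Kad}. The even element
\[s=\tfrac12\left(1\otimes1+\zeta^{-3}x\otimes x\right)\in R\otimes R\]
satisfies $xs=sx$, and multiplication sends it to $1$. So $R$ is a summand of the free graded bimodule $R\otimes R$, and every Hochschild cocycle of positive length is a coboundary.

Pass to a minimal model on $R$. Its first nonzero product $\mu^r$ with $r\geq3$ is a Hochschild cocycle. A primitive, of length $r-1$, defines an $A_\infty$ change of coordinates which removes $\mu^r$ and preserves the lower products. Repeat this for increasing $r$. Each component of the composite change of coordinates is altered only finitely often, so the process converges, and it removes every higher product.
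\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
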